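# All scaling limits of the structured Wright–Fisher model with bottlenecks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai Pra, Etheridge, Koskela and Wilke-Berenguer proved limit theorems for a structured Wright–Fisher model in which rare bottlenecks, all "drastic" or all "soft", hit one deme at a time. We remove the assumptions on the depth, shape, location and frequency of the bottlenecks and determine all limits. They are given by a Lévy–Khintchine formula on a compact space of bottleneck profiles, and every such formula is attained. We also give necessary and sufficient conditions for convergence. The main tool is a change of clock that stays regular when deme sizes have arbitrarily different orders of magnitude.

## 1. Introduction

**Previous results.** For a single population, Kaj and Krone [4] obtained time-changed Kingman coalescents from fluctuating sizes, and Birkner et al. [3] obtained subordinated Kingman coalescents from recurrent bottlenecks. González Casanova, Miró Pina and Siri-Jégousse [2] treated drastic and soft bottlenecks of constant depth, and introduced the path metric $d_\lambda$. Sampson [5] obtained the structured coalescent from rapidly fluctuating deme sizes. The general convergence theorems of Möhle and Sagitov [6], Flamm and Möhle [7] and Newman [8] concern constant sizes and i.i.d. generations. They do not say which limits bottlenecks can produce.

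To our knowledge, the best result for structured populations with bottlenecks is [1]. There, bottlenecks start at rate $\gamma/N$ per generation and hit one deme at a time. Convergence in $d_\lambda$ is obtained in two separate regimes:

- *drastic*: the size function is fixed and the length converges in law [1, Theorem 1];
- *soft*: size and length diverge at the same speed, with a continuous limiting shape [1, Theorems 3 and 4].

**What is new.**

1. Theorem 1 identifies the limiting genealogy along arbitrary deterministic size histories whose suitably weighted clock stays bounded. Theorem 2 describes the unbounded case when migration is connected and two-way.
2. Theorem 3, the main result, classifies all limits of recurrent i.i.d. bottlenecks of negligible duration. They may hit any set of demes, mix any number of size scales, and occur at infinite rate in the limit.
3. Corollary 4 applies this to the model of [1]. It contains the convergence in [1, Theorem 1], extends it to unbounded lengths, and gives the exact condition for the soft limit. It also shows that the pointwise hypothesis S.3 of [1] is not sufficient for that limit.

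The usual clocks $\sum_g 1/r_i(g)$, where $r_i(g)$ is the size of deme $i$, may diverge at different speeds, and the generators they drive do not commute. We weight each clock by the expected number of lineages in its deme. Divergent clocks then become ordinary paths along the faces of a polyhedron.

This weighted clock is analogous to the odometer of the divisible sandpile [9], and we borrow the name. The proof of Theorem 2 is inspired by the meeting problem for adversarially scheduled random walks [10]. Comparing the process with a chain that skips the interior of bottlenecks is an idea from [1, 2].

## 2. Model and results

### 2.1 The model

There are $D$ demes. In each generation $c_{ji}\in\mathbb N_0$ individuals migrate from $j$ to $i\ne j$. As in [1], we assume
$$c_i:=\sum_{j\ne i}c_{ji}=\sum_{j\neq i}c_{ij}.$$
Hence each component of the migration graph is strongly connected. Let $M$ be the rate matrix with $M_{ij}=c_{ji}$ for $j\neq i$ and $M_{ii}=-c_i$.

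A *size vector* is $r\in(\mathbb N\cup\{\infty\})^D$ with $r_i\ge c_i$ for all $i$, and equality for at most one $i$. The last restriction holds in [1] and is used only in Theorem 2(b). Size vectors form a compact set. Actual populations have finite sizes, and $r_i=\infty$ means that nothing happens in deme $i$.

**Forward in time.** A generation of size $r$ changes the allele frequencies $x\in[0,1]^D$ to
$$x_i'=\frac1{r_i}\Big(\mathrm{Bin}(r_i-c_i,x_i)+\sum_{j\ne i}\mathrm{Bin}(c_{ji},x_j)\Big),$$
with independent binomials. Call this kernel $K_r$.

**Backward in time.** Let $\mathcal P_n$ be the set of partitions of $\{1,\dots,n\}$ whose blocks are marked by demes. Each block in deme $i$ independently picks one of its $r_i$ individuals. Blocks that pick the same individual merge. A block that picks one of the $c_{ji}$ immigrants from $j$ moves to $j$. Call this transition matrix $Q_r$. Marks are thus read half a generation further back than in [1], which does not affect the scaling limits.

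A *word* is a finite sequence $w=(r^1,\dots,r^m)$ of size vectors, most recent first. Put
$$\ell(w)=m,\qquad Q_w=Q_{r^1}\cdots Q_{r^m},\qquad K_w=K_{r^m}\cdots K_{r^1},$$
$$H_i(w)=\sum_k 1/r_i^k,\qquad H(w)=\sum_iH_i(w).$$

For a vector $x$, write $x_B$ for its coordinate at the mark of the block $B$, and $x^\xi=\prod_{B\in\xi}x_B$. Computing in two ways the probability that a sample drawn with replacement carries only the given allele yields
$$K_wx^\xi=\sum_\eta Q_w(\xi,\eta)\,x^\eta. \tag{1}$$

Let $G_i$ be the rate matrix under which each pair of blocks in $i$ merges at rate 1, and each block in $i$ moves to $j$ at rate $c_{ji}$. It is dual, in the sense of (1), to
$$A_i=\tfrac12x_i(1-x_i)\partial_i^2+\sum_{j\ne i}c_{ji}(x_j-x_i)\partial_i .$$

Vector norms are $\ell^1$ norms, and the matrix norm is the maximal absolute row sum. Constants $C$ may depend on $n$, $D$ and $(c_{ij})$, but never on the word.

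### 2.2 Profiles

For row vectors $u$, define
$$\pi(u)=\mathbf 1+uM,\qquad \mathcal R=\{u\in[0,\infty)^D:\pi(u)\ge0\}.$$
The sum of $\pi_i(u)$ over a component of the graph equals the number of demes in it. In particular $\pi_i\le D$ on $\mathcal R$.

The *odometer* of $w$ is the set $\Gamma(w)=\{u^0,\dots,u^m\}$, where
$$u^0=0,\qquad u_i^k=u_i^{k-1}+\pi_i(u^{k-1})/r_i^k. \tag{2}$$
The vectors $\pi^k=\pi(u^k)$ satisfy $\pi^k=\pi^{k-1}(I+\operatorname{diag}(1/r^k)M)$. So if one non-coalescing lineage starts in each deme, $\pi^k_i$ is the expected number in deme $i$ after $k$ generations. The same identity shows that (2) maps $\mathcal R$ into itself.

**Definition.** A *profile* is a compact set $\Gamma\subset\mathcal R$ such that:

- $0\in\Gamma$, and $\Gamma$ is totally ordered for the coordinatewise order;
- for each *gap*, meaning a pair of consecutive points $u<v$ of $\Gamma$, there is a size vector $r$ with $v_i=u_i+\pi_i(u)/r_i$ for all $i$.

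We make $r$ unique by setting $r_i=\infty$ when $\pi_i(u)=0$. Let $\mathbb G$ be the set of profiles with the Hausdorff metric, and put $|\Gamma|=|\max\Gamma|$.

Parametrise $\Gamma$ by $s=|u|$, which ranges over a compact set $\mathbb T\subset[0,|\Gamma|]$. Interpolating linearly over the gaps gives a Lipschitz path $u(s)$. Put
$$S(s)=\{i:\pi_i(u(s))=0\}.$$
This set contains no whole component of the graph.

For such a set $S$, call a state *$S$-free* if it has no block in $S$. Let $E_S$ be the stochastic matrix that moves each block in $S$ independently along the jump chain of $M$, without merging, until it leaves $S$. For $i\notin S$, define the rate matrix $G_i^S$ to equal $G_iE_S$ in the $S$-free rows and $0$ in the others. Thus migrating blocks cross $S$ instantly.

Given $s_0\in\mathbb T$ and an $S(s_0)$-free state $\xi$, consider Lipschitz paths $(p(s))_{s_0\le s\le|\Gamma|}$ of probability vectors on $\mathcal P_n$, with $p(s_0)=\delta_\xi$, that satisfy the following.

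**(E1)** On a gap $(s,t)$ with size vector $r$, the path is linear and $p(t)=p(s)Q_r$.

**(E2)** For almost every $s\in\mathbb T$ with $s>s_0$,
$$p'(s)=p(s)\mathcal L(s),\qquad \mathcal L(s)=\sum_{i\notin S(s)}\frac{u_i'(s)}{\pi_i(u(s))}\,G_i^{S(s)}.$$

The coefficients in (E2) need not be integrable.

**Theorem 1 (arbitrary size histories).**

(a) $\mathbb G$ is the Hausdorff closure of the set of odometers of words with finite sizes. In particular, $\{\Gamma\in\mathbb G:|\Gamma|\le L\}$ is compact for each $L$.

(b) For every profile, (E1)–(E2) has a unique solution, and $p(s)$ charges only $S(s)$-free states for $s\in\mathbb T$. These solutions are the transition probabilities of a Markov chain $(Z_\Gamma(s))_{s\in\mathbb T}$. Its transition matrix $Q_\Gamma$ from $0$ to $|\Gamma|$ is continuous in $\Gamma$, and $Q_{\Gamma(w)}=Q_w$.

(c) Suppose $\Gamma(w^N)\to\Gamma$, and let $k_1^N\le\dots\le k_q^N$ be indices at which the odometer of $w^N$ has norms tending to $s_1,\dots,s_q$. Then the genealogy along $w^N$, observed at these indices, converges in law to $(Z_\Gamma(s_1),\dots,Z_\Gamma(s_q))$.

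### 2.3 Profiles of infinite length

Let $\overline{\mathbb G}$ be the closure of the graph of $\Gamma\mapsto Q_\Gamma$ in
$$(\mathbb G\cup\{\infty\})\times\prod_n\{\text{stochastic matrices on }\mathcal P_n\},$$
where the first factor is the one-point compactification. This is a compact metrisable space containing $\mathbb G$ as an open set. On the boundary $\overline{\mathbb G}\setminus\mathbb G$ we set $|\Gamma|=\infty$.

If $\Gamma(w^N)\to\Gamma\in\overline{\mathbb G}$, then (1) shows that $K_{w^N}f$ converges uniformly for every polynomial $f$. The limit defines a Markov kernel $K_\Gamma$, dual to $Q_\Gamma$.

**Theorem 2.** Suppose the migration graph is connected.

(a) $|\Gamma(w)|\le C(1+\min_iH_i(w))$ for every word.

(b) Suppose also that migration is two-way: $c_{ij}>0$ if and only if $c_{ji}>0$. Then the boundary consists exactly of the *collapses*, one for each probability vector $\beta$ on the demes. In a collapse, all blocks merge into one block whose mark has law $\beta$.

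By (a), the boundary is not reached as long as one deme has a bounded clock $H_i$, whatever the other demes do.

Part (b) fails for the directed 3-cycle with $c_i=1$. Given two lineages in distinct demes, one of them has an empty deme ahead. Give its deme size 1 and freeze the others. Repeating this makes $|\Gamma|\to\infty$ without a merger. Outside the setting of (b), we describe the boundary only as a set of limits. Theorem 3 holds in all cases.

### 2.4 The classification

For each $N$, let $W_1^N,W_2^N,\dots$ be i.i.d. nonempty words with finite sizes, called *episodes*. Our only standing hypothesis is that, for some $m_N\to\infty$,
$$\frac1N\sum_{k\le m_Nt}\ell(W_k^N)\longrightarrow t\quad\text{in probability, for every }t\geq 0. \tag{H}$$
Here $N$ is just the time scale, and (H) implies that no episode lasts a macroscopic time.

Running the episodes one after another, each from its oldest generation to its most recent, gives the frequency process. Laying them one after another into the past gives the genealogy. Write $X^N_t$ and $\Pi^N_t$ for these processes after $\lfloor Nt\rfloor$ generations.

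Put $o=\{0\}\in\mathbb G$ and
$$\nu_N=m_N\,\mathrm{Law}(\Gamma(W_1^N)),\qquad \chi(\Gamma)=(1-|\Gamma|)_+\max\Gamma\in\mathbb R^D,$$
with $\chi=0$ on the boundary.

A pair $(a,\nu)$ is *admissible* if $a\in[0,\infty)^D$ and $\nu$ is a measure on $\overline{\mathbb G}\setminus\{o\}$ with $\int(1\wedge|\Gamma|)\,d\nu<\infty$. We write $\nu_N\to(a,\nu)$ if this pair is admissible and
$$\nu_N\to\nu\ \text{ vaguely on }\overline{\mathbb G}\setminus\{o\},\qquad \int\chi\,d\nu_N\to a+\int\chi\,d\nu .$$

**Theorem 3 (all scaling limits).** Assume (H).

(a) *Convergence.* Suppose $\nu_N\to(a,\nu)$, and the initial states are independent of the episodes and converge in law. Then $X^N$ and $\Pi^N$ converge in finite-dimensional distributions, and weakly for $d_\lambda$ on every $[0,T]$. The limits are the Feller processes with generators
$$\mathcal A=\sum_ia_iA_i+\int(K_\Gamma-I)\,\nu(d\Gamma),\qquad \mathcal G=\sum_ia_iG_i+\int(Q_\Gamma-I)\,\nu(d\Gamma). \tag{3}$$
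Polynomials are a core for $\mathcal A$, and $\mathbb E_x[X_t^\xi]=\mathbb E_\xi[x^{\Pi_t}]$.

(b) *Compactness.* Suppose
$$\sup_N m_N\,\mathbb E[1\wedge H(W_1^N)]<\infty. \tag{T}$$
Then every subsequence has a further subsequence along which $\nu_N$ converges to an admissible pair.

(c) *Necessity.* Suppose that, for one starting point $x\in(0,1)^D$, the finite-dimensional distributions of $X^N$ converge to those of a process that is continuous in probability at $0$. Then (T) holds, so the limit has the form (3). The same conclusion holds for $\Pi^N$ if it converges in this sense from every initial state.

(d) *Realisation.* Every admissible pair arises from episodes satisfying (H).

Consequently, **either process converges from all initial states, in the sense of (c), if and only if (T) holds and all limit points of $\nu_N$ give it the same generator.** Convergence in $d_\lambda$ is then automatic.

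The pair $(a,\nu)$ itself need not be unique. For $D=1$, the words $(2,3)$ and $(2,4,9)$ have the same kernel, because at most two blocks survive the first generation and $\frac23=\frac34\cdot\frac89$.

### 2.5 The model of [1]

An ordinary generation has sizes $\omega_iN$. Let an episode be one ordinary generation, followed with probability $\gamma/N$ by a bottleneck. In the bottleneck, a uniformly chosen deme $J$ takes sizes $(F_1,\dots,F_l)$, most recent first, independent of $J$. We allow this random sequence any $N$-dependent law with $l/N\to0$ in probability. (In [1], soft shapes may also depend on the rank of the bottleneck. We take them identically distributed.)

Let $w^N$ be the bottleneck with the other sizes replaced by $\infty$, and put $\Sigma^N=\Gamma(w^N)$. If $c_J\ge1$ and $e_J$ is the $J$th unit vector, then
$$\Sigma^N=\Big\{c_J^{-1}\Big(1-\prod_{g\le k}(1-c_J/F_g)\Big)e_J:\ 0\le k\le l\Big\}.$$

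**Corollary 4.**

(a) If $\Sigma^N\Rightarrow\Sigma$ in $\overline{\mathbb G}$, then Theorem 3(a) holds with $a_i=1/\omega_i$ and $\nu$ the restriction of $\gamma\,\mathrm{Law}(\Sigma)$ to $\overline{\mathbb G}\setminus\{o\}$. By compactness, this always happens along a subsequence.

(b) Let $0<\alpha<\infty$. The genealogies converge to the soft-bottleneck coalescent of [1], whose generator is
$$\sum_i\omega_i^{-1}G_i+\frac\gamma D\sum_i(e^{\alpha G_i}-I),$$
if and only if
$$\min_gF_g\to\infty\quad\text{and}\quad\sum_g1/F_g\to\alpha\qquad\text{in probability}. \tag{4}$$
Convergence of the one-dimensional marginals already implies (4). Under (4), the frequency processes converge to the dual process.

Under assumptions D.1–D.3 of [1], $\Sigma^N$ is a fixed function of $(J,l)$, and $l$ converges in law. So (a) contains the convergence in [1, Theorem 1].

**Pointwise convergence of shapes is not enough.** Take $l=\lfloor\sqrt N\rfloor$ and all sizes equal to $l$, except that the second bottleneck generation has a fixed size $k_0>\max_ic_i$. Hypothesis S.3 of [1] holds with $\varphi\equiv1$, but (4) fails. The frequency limit also differs from the soft one. For $J=i$ and $n>k_0$, the coefficient of $x_i^n$ is zero in $K_{w^N}x_i^n$ and positive in $e^{A_i}x_i^n$. So [1, Theorems 3 and 4] need a stronger hypothesis. Uniform convergence in S.3 implies (4).

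**Examples of new limits.**

- *Long drastic bottlenecks.* Let $F_g\equiv F>c_i\ge1$ and $l\to\infty$. The profile in deme $i$ tends to $\{c_i^{-1}(1-(1-c_i/F)^k)e_i:0\le k\le\infty\}$. Each generation contains fresh immigrants, so the deme need not end fixed for one allele. Bounded length is therefore not needed for a nontrivial limit.
- *Long soft bottlenecks.* If $c_i\geq1$, $\min F_g\to\infty$ and $\sum1/F_g\to\infty$, the profile tends to $[0,1/c_i]e_i$. The jump redraws $x_i$ from the stationary law of $A_i$, which is $\mathrm{Beta}\big(2\sum_jc_{ji}x_j,\ 2\sum_jc_{ji}(1-x_j)\big)$.
- *Simultaneous bottlenecks of different orders.* Let $D=2$ and $c_{12}=c_{21}=c\geq1$, with sizes about $N^{1/4}$ and $N^{1/2}$ for $\alpha N^{1/2}$ generations. The limiting profile is the broken line through $0$, $(1/c,0)$ and $(1/c+2\alpha,2\alpha)$. First $G_1$ runs until deme 1 is empty. Then deme 2 runs a Kingman coalescent for time $\alpha$ without emigration.

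## 3. One generation

For a pair of distinct blocks, call a generation *active* if the blocks merge in it or at least one of them migrates.

**Lemma 5.** Put $h_i=1/r_i$.

(i) For every state $\eta$,
$$\|Q_r(\eta,\cdot)-\delta_\eta\|\le C\sum_{B\in\eta}h_B,$$
$$\Big\|Q_r(\eta,\cdot)-\delta_\eta-\sum_ih_iG_i(\eta,\cdot)\Big\|\le C\sum_{B\ne B'\in\eta}h_Bh_{B'}.$$

(ii) Replacing $r_i$ by $\infty$ changes $Q_r$ by at most $Ch_i$. Hence $Q_r$ is continuous in $r$, and $\|Q_w-I\|\le CH(w)$.

(iii) For two blocks in deme $i$, an active generation merges them with conditional probability at least $1/(1+2c_i)$. They merge during $w$ with probability at least $(1-e^{-H_i(w)})/(1+2c_i)$.

*Proof.* Consider two kinds of elementary event. A block $B$ in $i$ picks an immigrant from $j$ with probability $c_{ji}h_i$. Two blocks in $i$ pick the same individual with probability $h_i$.

Two different elementary events are either disjoint, or occur together with probability at most $Ch_Bh_{B'}$ for two distinct blocks $B,B'$. If none occurs, the state is unchanged. If exactly one occurs, the state makes the corresponding transition of $G_i$. This proves (i). For (ii), couple the choices made in the other demes.

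For (iii), the merger probability is $h_i$, and the probability of an active generation lies between $h_i$ and $(1+2c_i)h_i$. Some generation of $w$ is therefore active with probability at least $1-e^{-H_i(w)}$. Consider the first one. ∎

## 4. Proof of Theorem 1

**Step 1: limits of odometers are profiles.** Suppose $\Gamma(w^N)\to\Gamma$. Then $\Gamma$ is a compact totally ordered subset of $\mathcal R$ containing $0$.

For a gap $(u,v)$, let $k_N$ be the first index with $|u^{k_N}|>(|u|+|v|)/2$. Hausdorff convergence and monotonicity give $u^{k_N-1}\to u$ and $u^{k_N}\to v$. Along a subsequence, $r^{k_N}$ converges to a size vector $r$. Then (2) gives $v_i=u_i+\pi_i(u)/r_i$.

**Step 2: every profile is such a limit.** We may start the recursion (2) at any point of $\mathcal R$. We claim that if $y\le z$ in $\mathcal R$ and $y^N\to y$ in $\mathcal R$, there are words with finite sizes whose orbits from $y^N$ converge to the segment $[y,z]$.

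First use $D$ generations with all sizes equal to $N$. They lead to a point $\tilde y^N\to y$. For large $N$ all coordinates of $\pi(\tilde y^N)$ are positive, since the components are strongly connected.

The off-diagonal entries of $M$ are nonnegative, so $\mathcal R$ is closed under coordinatewise maxima. Put
$$d=(1-1/N)\big((z\vee\tilde y^N)-\tilde y^N\big)\ge0.$$
Then $\tilde y^N+d\to z$. By convexity, $\pi$ is bounded away from zero on $[\tilde y^N,\tilde y^N+d]$ for fixed $N$.

Now use $m$ generations of sizes $r_i=\lceil m\pi_i/(d_i+1/m)\rceil$, where $\pi$ is evaluated at the current point. Near the segment, each increment is $d/m+O(m^{-2})$. By induction, for large $m$ the orbit follows the segment to within $O(1/m)$. Choosing $m=m(N)$ large proves the claim.

Given a profile $\Gamma$ and $\varepsilon>0$, choose points $0=v^0<\dots<v^q=\max\Gamma$ of $\Gamma$ so that each consecutive pair is a gap or is at distance at most $\varepsilon$. For instance, include the points whose norms are nearest, on either side, to each multiple of $\varepsilon$. Cross each chosen gap with its size vector, replacing $\infty$ by $N$. Cross the other pairs using the claim. The resulting odometers converge to a set within $\varepsilon$ of $\Gamma$. This proves (a).

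**Step 3: uniqueness.** Let $q$ be the difference of two solutions, and put $\sigma_\eta=\operatorname{sgn}q_\eta$. The function $\|q\|$ is Lipschitz. Almost everywhere on $\mathbb T$,
$$\|q\|'=\sum_\eta\sigma_\eta(q\mathcal L)_\eta=\sum_\zeta\sum_{\eta\ne\zeta}\mathcal L(\zeta,\eta)\,q_\zeta(\sigma_\eta-\sigma_\zeta)\le0 .$$
The integral of $\|q\|'$ over each gap is also nonpositive, because $Q_r$ is stochastic. Hence $q=0$ on $\mathbb T$, and by linearity on the gaps.

**Step 4: uniform estimates.** Let $\Gamma(w^N)\to\Gamma$. Start the genealogy from an $S(s_0)$-free state $\xi$ at an index $k_0=k_0^N$ with $u^{k_0}\to u(s_0)$. There is $\theta\in(0,1]$ such that, for large $N$, we have $\pi^{k_0}_B\ge\theta$ for all $B\in\xi$. Constants may now depend on $\theta$. If $k_0=0$ we take $\theta=1$.

Let $p_k$ be the law of the state at index $k$. The key bound is
$$p_k(\eta)\le\theta^{-n}\prod_{B\in\eta}\pi^k_B. \tag{5}$$

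To prove it, attach an independent walker to each block of $\xi$. In every generation each walker picks an individual in its current deme and moves accordingly. Construct the genealogy by letting each current block follow the walker of the lowest-numbered original block that it contains.

A walker started in $i$ is in $j$ at index $k$ with probability at most $\pi^k_j/\pi^{k_0}_i$, since $\pi^k$ evolves by the walkers' transition matrices. The state $\eta$ prescribes the positions of distinct walkers, one for each of its blocks. Independence gives (5).

Write $\Delta u^k=u^k-u^{k-1}$ and $\Delta_k=|\Delta u^k|$. Since $\pi_i^{k-1}h_i^k=\Delta u_i^k$, the bound (5) gives, for distinct $B,B'\in\eta$,
$$p_{k-1}(\eta)h^k_B\le C\Delta_k,\qquad p_{k-1}(\eta)h^k_B\le C\Delta_k\pi^{k-1}_{B'},\qquad p_{k-1}(\eta)h^k_Bh^k_{B'}\le C\Delta_k^2. \tag{6}$$
The first inequality also holds when $\eta$ has only one block. Lemma 5(i) now yields
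$$\|p_k-p_{k-1}\|\le C\Delta_k,\qquad p_k-p_{k-1}=\sum_ih_i^k\,p_{k-1}G_i+O(\Delta_k^2). \tag{7}$$
These estimates do not require any deme to be large.

Define $p^N(|u^k|)=p_k$, interpolate linearly, and extend by constants. By (7), these paths are uniformly Lipschitz. Let $p$ be a subsequential uniform limit. Then $p(s_0)=\delta_\xi$. By (5), $p(s)$ charges only $S(s)$-free states for $s\in\mathbb T$.

**Step 5: identification of the limit.** Step 1 and the continuity of $Q_r$ give (E1). The sizes of the demes in $S(s)$ do not matter, because $p(s)$ puts no block there.

For (E2), fix $s\in\mathbb T\cap(s_0,|\Gamma|)$ at which $u$ and $p$ are differentiable, and which is not the left end of a gap. Almost every $s\in\mathbb T$ with $s>s_0$ has these properties. Put $S=S(s)$. Take $f:\mathcal P_n\to\mathbb R$ and set $\hat f=E_Sf$.

Let $t=s+\delta\in\mathbb T$ with $\delta>0$ small. Choose indices at which the odometer tends to $u(s)$ and to $u(t)$. Between these indices, as $N\to\infty$,
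$$\pi^{k-1}=\pi(u(s))+O(\delta)+o(1),\qquad p_{k-1}=p(s)+O(\delta)+o(1).$$

Apply (7) to $\hat f$, and consider a term $p_{k-1}(\eta)\,h_i^k\,G_i\hat f(\eta)$. It vanishes unless $\eta$ has a block $B$ in $i$. There are three cases.

1. Some other block of $\eta$ lies in $S$. By the second inequality in (6), the term is $\Delta_k(O(\delta)+o(1))$.
2. No other block lies in $S$, and $i\in S$. Conditioning on the first step of $B$ in the definition of $E_S$ gives $G_i\hat f(\eta)=0$.
3. The state $\eta$ is $S$-free. Then $\pi_i(u(s))>0$, and the term equals
$$\Delta u_i^k\,\frac{p(s)(\eta)}{\pi_i(u(s))}\,G_i^Sf(\eta)+\Delta_k(O(\delta)+o(1)).$$

The constants here may depend on $s$ and $f$. Sum over $k$, use $\sum\Delta_k\to\delta$ and $\sum\Delta_k^2\le(\sum\Delta_k)^2$, and let $N\to\infty$. We obtain
$$(p(t)-p(s))\hat f=\sum_{i\notin S}\frac{u_i(t)-u_i(s)}{\pi_i(u(s))}\,p(s)G_i^Sf+O(\delta^2).$$
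Letting $t\downarrow s$ in $\mathbb T$ gives $p'(s)\hat f=p(s)\mathcal L(s)f$.

If $\eta$ is not $S$-free, the nonnegative function $p(\cdot)(\eta)$ vanishes at $s$, so its derivative vanishes there too. On $S$-free states $\hat f=f$. Hence $p'(s)\hat f=p'(s)f$, which proves (E2).

**Step 6: conclusion.** Steps 2, 4 and 5 give existence for every profile. By Step 3, the whole sequence $p^N$ converges.

The finite-dimensional probabilities in (c) are products of transition probabilities. If every state in such a product is free at its limiting time, each factor converges. Otherwise the product tends to zero by (5). This proves (c), and shows that the solutions define a Markov chain.

In particular, $Q_{w^N}\to Q_\Gamma$ whenever $\Gamma(w^N)\to\Gamma$. A constant sequence gives $Q_{\Gamma(w)}=Q_w$. Finally, if $\Gamma_N\to\Gamma$, choose $w^N$ whose odometer and kernel are within $1/N$ of $\Gamma_N$ and $Q_{\Gamma_N}$. This gives $Q_{\Gamma_N}\to Q_\Gamma$. ∎

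## 5. Proof of Theorem 2

**(a)** Suppose a subword $w'$ moves the odometer from $u$ to $u+d$. The coordinates of $dM=\pi(u+d)-\pi(u)$ are at most $D$. So $d_i\le D+c_jd_j$ whenever $M_{ij}\ge1$. Iterating along directed paths gives $|d|\le C(1+\min_jd_j)$. Since $d_j\le DH_j(w')$, there is $C_1$ with
$$|d|\le C_1\big(1+\min_jH_j(w')\big). \tag{8}$$
Taking $w'=w$ proves (a).

**(b)** Put $c=\max(1,c_1,\dots,c_D)$ and follow two blocks. Call an active generation *good* if the blocks merge or their graph distance decreases. We claim that, whatever the positions and sizes, an active generation is good with conditional probability at least some $\delta>0$ depending only on $c$.

For blocks in the same deme this is Lemma 5(iii). For blocks in different demes, let $b$ and $b'$ be their migration probabilities. At most one deme has $r_i=c_i$, so $\min(b,b')\le c/(c+1)$. Given that at least one block moves, both move with probability
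$$\frac{bb'}{b+b'-bb'}\le\min(b,b')\le\frac c{c+1}.$$
If exactly one moves, it steps towards the other with probability at least $1/c$, because migration is two-way. This proves the claim.

Any $D$ consecutive good active generations force a merger. Hence the total number $\mathcal N$ of active generations satisfies, for every word,
$$\mathbb P(\mathcal N>jD)\le(1-\delta^D)^j. \tag{9}$$

One generation increases $|u|$ by at most $D$. So $w$ contains $q=\lfloor|\Gamma(w)|/(2C_1+D)\rfloor$ disjoint subwords, each increasing $|u|$ by at least $2C_1$. By (8), all clocks $H_j$ are at least 1 on each of them.

Given the past, if the pair has not yet merged, each such subword contains an active generation with probability at least $1-e^{-1}$. For blocks in different demes, this uses $c_i\ge1$. Therefore
$$\mathbb P(\text{no merger during }w)\le\mathbb P\big(\mathrm{Bin}(q,1-e^{-1})\le q/2\big)+\mathbb P(\mathcal N>q/2).$$
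By (9), this tends to zero as $|\Gamma(w)|\to\infty$, uniformly in the word.

Add one auxiliary block in each deme to a given sample. With probability tending to 1, all blocks merge. The final mark of a uniformly chosen auxiliary lineage has law $\beta=\pi(\max\Gamma(w))/D$. So $Q_w$ is within $o(1)$ of the collapse with this $\beta$, and every boundary point is a collapse.

Conversely, repeat a finite size vector $r$ with all $r_i>c_i$. Then $|\Gamma|\to\infty$. The matrix $I+\operatorname{diag}(1/r)M$ is irreducible and aperiodic. Its stationary law is $r/|r|$, since $\mathbf 1M=0$. These laws are dense and the boundary is closed, so every $\beta$ occurs. ∎

## 6. Proof of Theorem 3

We use two standard facts [11, Proposition 19.9 and Theorems 19.25, 19.28].

- A dense subspace of the domain of a Feller generator is a core if it is invariant under the semigroup.
- Let $U_N$ be Markov operators such that $m_N(U_N-I)f\to\mathcal Af$ uniformly, for every $f$ in a core of a Feller generator $\mathcal A$. If the initial laws converge, the chains observed at steps $\lfloor m_Nt\rfloor$ converge in the Skorokhod $J_1$ topology.

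Recall from [1, 2] that $d_\lambda$ is the symmetrisation of
$$\inf_{A,f}\Big\{\sup_{t\in A}|x(t)-y(f(t))|\vee\|f-\mathrm{Id}\|_\infty\vee\mathrm{Leb}([0,T]\setminus A)\vee|x(T)-y(T)|\Big\}.$$
Here $A$ is a finite union of half-open intervals and $f$ is an increasing homeomorphism of $[0,T]$. For partitions we use the discrete metric.

Convergence in $J_1$ implies convergence in $d_\lambda$. For step functions, taking $f=\mathrm{Id}$ and using Markov's inequality gives
$$d_\lambda(x,y)\le\Big(\int_0^T|x-y|\,dt\Big)^{1/2}\vee|x(T)-y(T)|. \tag{10}$$

**Small profiles.** We always have $|\Gamma(w)|\le DH(w)$. If $|\Gamma(w)|\le1/(2+2\max_ic_i)$, then all $\pi_i^k\ge1/2$, so $H(w)\le2|\Gamma(w)|$. Hence $1\wedge H(w)$ and $1\wedge|\Gamma(w)|$ are comparable, and (T) is equivalent to
$$\sup_N\int(1\wedge|\Gamma|)\,d\nu_N<\infty. \tag{11}$$

For such a small word, $h_i^k=\Delta u_i^k(1+O(|\Gamma|))$ and $p_k=\delta_\xi+O(|\Gamma|)$. Summing (7) gives
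$$\Big\|Q_\Gamma-I-\sum_i\chi_i(\Gamma)G_i\Big\|\le C(1\wedge|\Gamma|)^2. \tag{12}$$
This bound is trivial for the other words, and it extends to $\overline{\mathbb G}$ by continuity. In particular, the integrals in (3) converge, on polynomials in the case of $\mathcal A$.

**Proof of (a).** The hypothesis implies (11). The matrix inside the norm in (12) is continuous on $\overline{\mathbb G}$. Its integral over $\{|\Gamma|\le\varepsilon\}$, against $\nu_N$ or $\nu$, is $O(\varepsilon)$ uniformly in $N$. So its $\nu_N$-integral converges to its $\nu$-integral. Adding the $\chi$ terms gives
$$m_N\big(\mathbb EQ_{W_1^N}-I\big)\to\mathcal G .$$

By (1), we also have $m_N(\mathbb EK_{W_1^N}-I)\to\mathcal A$ on the space of polynomials of degree at most $n$. This space is finite-dimensional and invariant. On it, $e^{t\mathcal A}$ is therefore the limit of the Markov operators $(\mathbb EK_{W_1^N})^{\lfloor m_Nt\rfloor}$. So $e^{t\mathcal A}$ extends to a Feller semigroup on $C([0,1]^D)$, with the polynomials as a core. The duality passes to the limit.

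Let $V^N_t$ be either process observed after $\lfloor m_Nt\rfloor$ complete episodes. By the facts quoted above, $V^N$ converges in $J_1$ to the asserted limit. A Feller process has no fixed discontinuities, so $V^N$ also converges in finite-dimensional distributions and on each $[0,T]$.

It remains to compare $V^N$ with the original process. Fix $t\geq0$ and $\delta>0$. By (H), with probability tending to 1, all generations between generation $\lfloor Nt\rfloor$ and the end of episode $\lfloor m_Nt\rfloor$ lie in episodes with indices in $[m_N(t-\delta),m_N(t+\delta)]$. By (T), the sum of $1\wedge H(W_k^N)$ over these indices has mean $O(\delta)+o(1)$. Hence the total clock $H$ of the intervening generations tends to zero in probability.

Now condition on the episodes. By Lemma 5(ii), the genealogy changes during those generations with probability at most $CH$. By Lemma 5(ii) and (1) with $n\le2$, the mean squared change in the frequencies is also at most $CH$.

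So at each fixed time, the distance between the original process and $V^N$ tends to zero in probability. This gives convergence of finite-dimensional distributions. By bounded convergence and (10), their $d_\lambda$ distance also tends to zero in probability. This proves (a).

**Proof of (b).** The sets $\{|\Gamma|\ge\varepsilon\}$ are compact. By (11), we can pass to a subsequence along which $\nu_N\to\nu$ vaguely and $\int\chi\,d\nu_N\to b$. Fatou's lemma gives $\int(1\wedge|\Gamma|)\,d\nu<\infty$ and $a:=b-\int\chi\,d\nu\ge0$.

**Proof of (c).** Let $Y$ have law $K_w(x,\cdot)$. By (1), $\mathbb EY_i^2$ is computed from two coalescing lineages started in $i$. The quantity $(\mathbb EY_i)^2$ is computed from two independent walkers.

Couple the two systems until the walkers first pick the same individual. From then on they contribute $y$ and $y^2$ respectively, where $y$ is a convex combination of the $x_j$. Concavity of $y(1-y)$ and Lemma 5(iii) give
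$$\operatorname{Var}Y_i\ge\min_jx_j(1-x_j)\,\frac{1-e^{-H_i(w)}}{1+2c_i}.$$

Let $H^N(t)$ be the total clock of the first $\lfloor Nt\rfloor$ generations. Conditioning on the episodes, we find $\delta_x>0$ such that
$$\mathbb E|X^N_t-x|^2\ge\delta_x\,\mathbb E\big[1-e^{-H^N(t)}\big].$$
By hypothesis, the left side tends to zero as $N\to\infty$ and then $t\downarrow0$. Hence $\liminf_N\mathbb Ee^{-H^N(t)}>0$ for some $t>0$. For the genealogies, the same conclusion follows directly from Lemma 5(iii), applied in each deme.

By (H), those generations contain the first $\lfloor m_Nt/2\rfloor$ episodes with probability tending to 1. Thus
$$\liminf_N\big(\mathbb Ee^{-H(W_1^N)}\big)^{\lfloor m_Nt/2\rfloor}>0.$$
So $m_N\mathbb E[1-e^{-H(W_1^N)}]$ is bounded, which is equivalent to (T). Now apply (b) and (a).

**Proof of (d).** Odometers of nonempty words with finite sizes are dense in $\overline{\mathbb G}$. Approximate weakly the finite restriction of $\nu$ to $\{|\Gamma|>1/k\}$. This yields finitely supported measures $\mu_k$ on such words whose images on $\overline{\mathbb G}$ converge to $(0,\nu)$.

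Let $k=k(N)\to\infty$ so slowly that $\int\ell\,d\mu_k=o(N)$. Let an episode equal $w$ with probability $\mu_k(w)/N$. Otherwise let it be a single generation of sizes $\lceil N/(a_i+1/N)\rceil$.

The expected number of generations by which $\lfloor Nt\rfloor$ episodes exceed $\lfloor Nt\rfloor$ is $o(N)$. So (H) holds with $m_N=N$. The single generations have profiles tending to $o$, and contribute $a+o(1)$ to $\int\chi\,d\nu_N$. Hence $\nu_N\to(a,\nu)$. ∎

## 7. Proof of Corollary 4

**(a)** The number of bottlenecks in $\lfloor Nt\rfloor$ episodes is tight, and each has length $o(N)$ in probability. So (H) holds with $m_N=N$.

Compare the true odometer $u^k$ of a bottleneck with the odometer $\hat u^k$ of $w^N$. For $j\ne J$ we have $u^k_j\le Dl/(\omega_jN)$. The difference $d_k=u_J^k-\hat u_J^k$ satisfies
$$d_k=\Big(1-\frac{c_J}{F_k}\Big)d_{k-1}+\frac1{F_k}\sum_{j\ne J}u_j^{k-1}M_{jJ}.$$
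If $c_J\geq1$, induction gives $d_k=O(l/N)$. If $c_J=0$, then $d_k=0$. The ordinary generation in the episode adds $O(1/N)$.

By Lemma 5(ii), the kernels also differ by $O(l/N)$. Thus the profile of an episode containing a bottleneck converges in law to $\Sigma$. The other episodes have profiles tending to $o$, and contribute $1/\omega_i+o(1)$ to $\int\chi_i\,d\nu_N$. Theorem 3(a) applies.

**(b)** Write $\Phi_N=\min_gF_g$ and $\alpha_N=\sum_g1/F_g$.

*Sufficiency.* Under (4), $\Sigma^N$ converges in law to the segment $[0,\int_0^\alpha e^{-c_Jt}dt]\,e_J$. On it, (E2) reads $p'=pG_J/(1-c_Js)$. Its kernel is therefore $e^{\alpha G_J}$, and (a) applies.

*Necessity.* Suppose the marginals converge to those of the soft coalescent. Then every subsequential generator given by (a) equals the soft generator. Fix $i$, condition on $J=i$, and consider rows $\xi$ with all blocks in $i$. Bottlenecks in other demes do not affect these rows, so
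$$\mathbb EQ_{w^N}(\xi,\cdot)\to e^{\alpha G_i}(\xi,\cdot). \tag{13}$$

The probability that $n$ blocks stay distinct and in $i$ is
$$\lambda_n(w)=\prod_g\prod_{j=0}^{n-1}\Big(1-\frac{c_i+j}{F_g}\Big)_+ .$$
Put $\kappa_n=nc_i+\binom n2$. Then (13) gives $\mathbb E\lambda_n(w^N)\to e^{-\alpha\kappa_n}$.

We detect small generations with a sample of four. Let $\xi$ consist of four singletons in $i$, and define
$$\psi(Q)=3\,Q(\xi,\{12|34\})-2\,Q(\xi,\{123|4\}),$$
with all marks equal to $i$. A block that leaves $i$ never returns under $w^N$. Decompose according to the generation $g$ in which the number of blocks becomes two.

Histories that have three blocks just before $g$ cancel. Indeed, the six three-block partitions are equally likely, two of them refine $\{12|34\}$, and three refine $\{123|4\}$. From four blocks, each of the two targets is reached in generation $g$ with probability $(F_g-c_i)(F_g-c_i-1)/F_g^4$. Hence
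$$\psi(Q_w)=\sum_g\lambda_4(w_{<g})\,F_g^{-2}\,\lambda_2(w_{\ge g}),$$
where $w_{<g}$ and $w_{\ge g}$ are the subwords with those indices. Since $\lambda_4\le\lambda_2\le1$,
$$\lambda_4(w^N)\,\Phi_N^{-2}\le\psi(Q_{w^N})\le\alpha_N/\Phi_N .$$

The upper bound, applied to any deterministic sequence satisfying (4), shows that $\psi(e^{\alpha G_i})=0$. The lower bound and (13) then give
$$\mathbb E[\lambda_n(w^N);\,\Phi_N\le L]\to0\qquad\text{for all }L\text{ and all }n\ge4 .$$

On $\{\Phi_N>L\}$ with $L$ large, we have $\log\lambda_n=-\kappa_n\alpha_N(1+O(1/L))$. So $\lambda_n=e^{-\kappa_n\alpha_N}+O(1/L)$ there, uniformly in $\alpha_N$.

Let $(\Phi,\alpha')$ be a subsequential limit in law of $(\Phi_N,\alpha_N)$ in $(\mathbb N\cup\{\infty\})\times[0,\infty]$. Letting $N\to\infty$ and then $L\to\infty$, we obtain
$$\mathbb E\big[e^{-\kappa_n(\alpha'-\alpha)};\,\Phi=\infty\big]=1\qquad\text{for all }n\ge4 .$$
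Since $\kappa_n\to\infty$, this forces $\mathbb P(\Phi=\infty,\alpha'<\alpha)=0$. Dominated convergence then gives $\mathbb P(\Phi=\infty,\alpha'=\alpha)=1$, which proves (4). ∎
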